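\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\VF}{\operatorname{VF}_{\mathrm{alg}}}
\newcommand{\Lie}{\operatorname{Lie}_{\mathrm{alg}}}
\newcommand{\Xsing}{X^{\mathrm{sing}}}

\begin{document}

\title[A short proof of the ADP for affine toric varieties]
{A short proof of the algebraic density property for affine toric varieties}
\author{Claude}
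\date{Autonomous unpublished manuscript}


\begin{abstract}
Kutzschebauch, Leuenberger and Liendo proved that an affine toric variety $X$ of dimension at least two has the algebraic density property relative to an invariant closed subvariety $Y\supseteq\Xsing$ exactly when $X\setminus Y$ is not the open orbit. We give a short, self-contained proof of both implications. Sufficiency comes from one Lie bracket and the Nullstellensatz, and uses no transitivity of the automorphism group. Necessity comes from a Wronskian argument along one integral curve, which replaces Anders\'en's description of the complete vector fields on a torus.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vector field is complete if all its integral curves are defined for all complex times. The work of Anders\'en and Lempert \cite{An90,AL92} and of Forstneri\v{c} and Rosay \cite{FR93} showed that $\CC^n$, $n\geq2$, has enough complete fields to approximate large classes of locally defined biholomorphisms by automorphisms. Varolin \cite{Va01} extracted from this the density property and its algebraic version, the algebraic density property (ADP). The resulting theory is surveyed in \cite{FK22}.

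Kutzschebauch, Leuenberger and Liendo \cite{KLL15} introduced a relative form of the ADP that allows singularities. Consider a complex affine variety $X$ and a closed subvariety $Y$, possibly empty or reducible, that contains the singular locus $\Xsing$. Write $I\subseteq\CC[X]$ for the ideal of $Y$, $\VF(X)$ for the module of derivations of $\CC[X]$, and $\VF(X,Y)$ for the submodule of derivations with image in $I$. The complete fields belonging to $\VF(X,Y)$ generate a Lie algebra, denoted by $\Lie(X,Y)$.

\begin{definition}
The variety $X$ has the \emph{ADP relative to $Y$} if $I^\ell\VF(X,Y)\subseteq\Lie(X,Y)$ for some integer $\ell\geq0$.
\end{definition}

Our purpose is to give a simpler proof of the following theorem \cite[Theorem~3.7]{KLL15} (see Theorem~\ref{main}). As in that paper, toric varieties are normal.

\begin{theorem*}
Suppose that $X$ is an affine toric variety with torus $\TT$, that $\dim X\geq2$, and that $Y\supseteq\Xsing$ is closed and $\TT$-invariant. The ADP relative to $Y$ holds for $X$ if and only if $X\setminus Y\neq\TT$.
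\end{theorem*}

The proof of sufficiency in \cite{KLL15} starts from the classification of homogeneous vector fields, which goes back to Demazure \cite{De70}, and determines the orbit closures on which they vanish. It then adapts results of \cite{AKZ12} to show that the automorphisms preserving $Y$ are transitive on $X\setminus Y$. Finally, it finds a submodule inside $\Lie(X,Y)$ and spreads it over $X\setminus Y$ by a relative version of the Kaliman--Kutzschebauch criterion \cite{KK08}. For necessity, \cite{KLL15} quotes Anders\'en's theorem that complete algebraic fields on $\TT$ preserve the Haar form. That theorem is deduced in \cite{An00} from a recursive description of all such fields.

From \cite{KLL15} we keep the bracket of a homogeneous locally nilpotent field with a homogeneous complete field on the torus, and the use of the Haar form as an obstruction. We apply the bracket in each invariant affine chart of $X\setminus Y$. The locally nilpotent fields come from coordinate fields by clearing denominators, and are of the kind used in \cite[Lemma~2.3]{AKZ12}. Since the charts already cover $X\setminus Y$, nothing has to be moved by automorphisms. The classification, the vanishing conditions, the transitivity and the criterion are therefore not needed.

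We also prove Anders\'en's volume theorem, without describing the complete fields and without induction on the dimension. The idea of applying value distribution theory to integral curves is due to Anders\'en. We need it for one scalar identity only, which we treat by the classical method of Borel \cite{Bo97} and Nevanlinna (see \cite{Ha64}). The estimates are included, so the whole proof uses only textbook facts on affine and toric varieties and on functions of one complex variable. The paper \cite{KLL15} also classifies the toric surfaces for which $\ell=0$ is possible when $Y=\Xsing$. That is a separate result, and we do not treat it here.

\section{Homogeneous vector fields on affine toric varieties}

In this section we fix notation and exhibit the complete fields that we shall use. For the toric facts in the next two paragraphs, see \cite[Chapters~1--3]{Fu93}.

Let $M$ be the character lattice of the $n$-dimensional torus $\TT$ and let $N$ be its dual. An affine toric variety has the form $X=\Spec A$, where
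\[
A=\bigoplus_{m\in S}\CC\chi^m,\qquad S=\sigma^\vee\cap M,
\]
and $\sigma\subseteq N\otimes\QQ$ is a pointed polyhedral cone. By a ray of a cone we mean the primitive lattice vector on one of its edges. The monoid $S$ is finitely generated. It consists of those $m\in M$ with $\langle m,\rho\rangle\geq0$ for all rays $\rho$ of $\sigma$.

Each face $\tau$ of $\sigma$ equals $\sigma\cap a^\perp$ for some $a\in S$, and the chart $U_\tau=\{\chi^a\neq0\}\subseteq X$ depends only on $\tau$. Every chart contains $U_0=\TT$, and every invariant open subset of $X$ is a union of charts. If $U_\tau$ is smooth, then the rays $\rho_1,\dots,\rho_k$ of $\tau$ extend to a basis of $N$. The characters $x_1,\dots,x_n$ of the dual basis then identify $U_\tau$ with $\CC^k\times(\CC^*)^{n-k}$.

For $m\in M$ and $p\in N\otimes\CC$, define a vector field on $\TT$, homogeneous of degree $m$, by
\[
\partial_{m,p}(\chi^b)=\langle b,p\rangle\,\chi^{b+m}.
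\]
The invariant fields $\partial_{0,p}$ trivialize the tangent bundle of $\TT$, and $\partial_{m,p}=\chi^m\partial_{0,p}$. Thus every algebraic field on $\TT$ is uniquely a finite sum $\sum_m\partial_{m,p_m}$. If the sum preserves $A$, then so does each summand, as one sees by applying it to monomials. Hence $\VF(X)$ is spanned by homogeneous fields.

Evaluating on characters gives $[\partial_{e,p},\partial_{b,q}]=\partial_{e+b,v}$ with $v=\langle b,p\rangle q-\langle e,q\rangle p$. Both halves of the theorem use this formula in the form
\begin{equation}\label{bracket}
[\partial_{e,p},\partial_{b,q}]=\partial_{e+b,v},\qquad
\langle e+b,v\rangle=\langle b,p\rangle\langle b,q\rangle-\langle e,p\rangle\langle e,q\rangle .
\end{equation}

The following lemma is well known.

\begin{lemma}\label{complete}
A field $\partial_{m,p}\in\VF(X)$ is complete if $m\notin S$ or if $\langle m,p\rangle=0$.
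\end{lemma}

\begin{proof}
If $m\notin S$, then $\langle m,\rho\rangle<0$ for some ray $\rho$ of $\sigma$. For $b\in S$, the function $\partial_{m,p}^{\,j}(\chi^b)$ lies in $A\cap\CC\chi^{b+jm}$, which is zero for large $j$. So the field is locally nilpotent, and therefore complete.

If $m\in S$ and $\langle m,p\rangle=0$, then the regular function $\chi^m$ is invariant under the subgroup $\exp(\CC p)$ of $\TT$. The flow is then $(t,x)\mapsto\exp\bigl(t\chi^m(x)p\bigr)\cdot x$.
\end{proof}

\section{Complete vector fields on the torus}

In this section we establish the obstruction to the ADP. Put
\[
\mathfrak g=\operatorname{span}\{\partial_{m,p}\mid m\in M,\ p\in N\otimes\CC,\ \langle m,p\rangle=0\}.
\]
By \eqref{bracket}, this is a Lie algebra. It consists of the algebraic fields that preserve the Haar form of $\TT$, since $\partial_{m,p}$ has divergence $\langle m,p\rangle\chi^m$. We begin with a variant of Borel's theorem on sums of exponentials.

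\begin{lemma}\label{borel}
The constant $1$ is not a linear combination of nonconstant zero-free entire functions and first derivatives of such functions.
\end{lemma}

\begin{proof}
Suppose that $v_1+\dots+v_k=1$, where $v_j$ is a constant multiple of $\exp h_j$ or of $h_j'\exp h_j$, and each $h_j$ is a nonconstant entire function. Take $k$ minimal, so that the $v_j$ are linearly independent. Let $\mathcal P$ be the $\CC$-algebra generated by the derivatives $h_j^{(i)}$, $i\geq1$. For $i\geq0$ we have $v_j^{(i)}=P_{ij}\exp h_j$ with $P_{ij}\in\mathcal P$. The relation and its derivatives read
\[
\sum_jP_{0j}\exp h_j=1,\qquad \sum_jP_{ij}\exp h_j=0\quad(1\leq i<k).
\]
The determinant $D=\det(P_{ij})$ of this system is the Wronskian of the $v_j$ divided by $\prod_j\exp h_j$, so it is not identically zero. Cramer's rule gives
\begin{equation}\label{cramer}
\exp h_j=D_j/D\qquad\text{with } D,D_j\in\mathcal P\setminus\{0\}.
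\end{equation}

We compare the growth of the two sides. Let $\mathsf M_r$ denote the mean value over the circle $|t|=r$, and put $\mu(r)=\sum_j\mathsf M_r\lvert\re h_j\rvert$. Differentiating the Schwarz integral formula on the disc of radius $R$ gives
\begin{equation}\label{schwarz}
|h_j^{(i)}(t)|\leq\frac{2\,i!\,R\,\mu(R)}{(R-|t|)^{i+1}}\qquad(|t|<R,\ i\geq1).
\end{equation}
Taking $t=0$ and some $i\geq1$ with $h_1^{(i)}(0)\neq0$, we find $c>0$ such that $\mu(R)\geq cR$ for all $R\geq1$.

Call $r\geq1$ \emph{good} if $\mu(r+1/\mu(r))\leq2\mu(r)$. There are arbitrarily large good radii. Otherwise, for large $r_0$, the sequence $r_{\nu+1}=r_\nu+1/\mu(r_\nu)$ would satisfy $\mu(r_\nu)\geq2^\nu\mu(r_0)$. It would then converge, contradicting the continuity of $\mu$.

Let $r\to\infty$ through good radii, and put $R=r+1/\mu(r)$. Since $cR\leq\mu(R)\leq2\mu(r)$, inequality \eqref{schwarz} gives $|h_j^{(i)}|=O(\mu(r)^{i+3})$ on $|t|=r$. Hence $\mathsf M_r\log^+|F|=O(\log\mu(r))$ for each fixed $F\in\mathcal P\setminus\{0\}$. By Jensen's formula, $\mathsf M_r\log|F|$ is bounded below for $r\geq1$. Therefore
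\[
\mathsf M_r\bigl|\log|F|\bigr|=2\,\mathsf M_r\log^+|F|-\mathsf M_r\log|F|=O(\log\mu(r)).
\]
By \eqref{cramer} we have $\re h_j=\log|D_j|-\log|D|$, and so $\mu(r)=O(\log\mu(r))$. This is impossible because $\mu(r)\to\infty$.
\end{proof}

\begin{proposition}[Anders\'en]\label{torus}
Every complete algebraic vector field on $\TT$ belongs to $\mathfrak g$.
\end{proposition}

\begin{proof}
Let $\xi=\sum_b\partial_{b,p_b}$ be complete, and suppose that $\langle m,p_m\rangle\neq0$ for some $m$. Write
\[
\xi(\chi^{-m})=\sum_{b\in B}c_b\chi^b
\]
with $B$ finite and all $c_b\neq0$. The constant term is $-\langle m,p_m\rangle$, so $0\in B$. Choose $x\in\TT$ at which none of the finitely many nonempty subsums of the right-hand side vanishes.

Let $\gamma\colon\CC\to\TT$ be the integral curve with $\gamma(0)=x$. The functions $u_b=\chi^b\circ\gamma$, $b\in M$, are entire and zero-free. The set $B_0$ of those $b\in B$ for which $u_b$ is constant contains $0$. Hence
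\[
u_{-m}'-\sum_{b\in B\setminus B_0}c_bu_b=\sum_{b\in B_0}c_b\chi^b(x)
\]
is a nonzero constant. Since either $u_{-m}$ is nonconstant or $u_{-m}'=0$, this contradicts Lemma~\ref{borel}.
\end{proof}

\section{The relative algebraic density property}

In this section we prove the theorem. We keep the toric notation, assume $n\geq2$, and fix a closed invariant subvariety $Y\supseteq\Xsing$ with ideal $I$. We first deal with one chart.

\begin{proposition}\label{chart}
Let $\tau=\sigma\cap a^\perp$, $a\in S$, be a nonzero face with $U_\tau\cap Y=\emptyset$. Then $\chi^{sa}\VF(X)\subseteq\Lie(X,Y)$ for some integer $s\geq1$.
\end{proposition}

\begin{proof}
As $U_\tau$ misses $Y$, we have $\chi^a\in I$ and $U_\tau\cong\CC^k\times(\CC^*)^{n-k}$ with $k\geq1$. On $U_\tau$ consider the two regular fields
\[
\frac{\partial}{\partial x_1},\ \frac{\partial}{\partial x_2}\quad\text{if }k\geq2,
\qquad\qquad
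\frac{\partial}{\partial x_1},\ x_2\frac{\partial}{\partial x_1}\quad\text{if }k=1.
\]
Since $\CC[U_\tau]=A[\chi^{-a}]$ and $A$ is finitely generated, their products with a high power of $\chi^a$ map $A$ into $\chi^aA\subseteq I$. These products are homogeneous fields $\partial_{e_1,p_1},\partial_{e_2,p_2}\in\VF(X,Y)$. Here $p_i$ is a ray of $\tau$, we have $\langle e_i,p_i\rangle=-1$, and $e_i$ vanishes on the other rays of $\tau$. In particular $e_i\notin S$, so both fields are complete by Lemma~\ref{complete}. The degrees $e_1,e_2$ are distinct and both take the value $-1$ on the sum of the rays of $\tau$, so they are linearly independent.

Let $G$ be a finite generating set of $S$. Fix an integer $s\geq1$ such that
\[
s\geq\langle g+e+a,\rho\rangle\quad\text{for all }g\in G,\ e\in\{0,e_1,e_2\}\text{ and rays $\rho$ of $\sigma$}.
\]
The space $\chi^{sa}\VF(X)$ lies in $\VF(X,Y)$. It is spanned by fields $\partial_{m,p}$ with $m=sa+b$ and $0\neq\partial_{b,p}\in\VF(X)$. Such a field is complete if $m\notin S$ or $m=0$, so we may assume that $m\in S\setminus\{0\}$.

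We claim that
\begin{equation}\label{inideal}
\chi^{m-e}\in\chi^aA\subseteq I\qquad\text{for }e\in\{0,e_1,e_2\},
\end{equation}
that is, $\langle m,\rho\rangle\geq\langle e+a,\rho\rangle$ for every ray $\rho$ of $\sigma$. If $\rho\in\tau$, then $\langle m,\rho\rangle\geq0\geq\langle e+a,\rho\rangle$. If $\rho\notin\tau$, choose $g\in G$ with $\partial_{b,p}(\chi^g)\neq0$. Then $b+g\in S$ and $\langle a,\rho\rangle\geq1$, so $\langle m,\rho\rangle\geq s-\langle g,\rho\rangle\geq\langle e+a,\rho\rangle$. This proves the claim.

Since $m\neq0$, there is an $i$ for which $m$ and $e_i$ are linearly independent. Choose $q\in N\otimes\CC$ with $\langle m,q\rangle=\langle e_i,q\rangle=1$. Then $\langle m-e_i,q\rangle=0$, and \eqref{bracket} gives $[\partial_{e_i,p_i},\partial_{m-e_i,q}]=\partial_{m,v}$ with $\langle m,v\rangle=1$. With $c=\langle m,p\rangle$ we obtain
\begin{equation}\label{decomposition}
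\partial_{m,p}=c\,[\partial_{e_i,p_i},\partial_{m-e_i,q}]+\partial_{m,p-cv},\qquad\langle m,p-cv\rangle=0.
\end{equation}
The fields $\partial_{m-e_i,q}$ and $\partial_{m,p-cv}$ lie in $\VF(X,Y)$ by \eqref{inideal}, and they are complete by Lemma~\ref{complete}. Hence $\partial_{m,p}\in\Lie(X,Y)$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $X$ is an affine toric variety with torus $\TT$, that $\dim X\geq2$, and that $Y\supseteq\Xsing$ is closed and $\TT$-invariant. The ADP relative to $Y$ holds for $X$ if and only if $X\setminus Y\neq\TT$.
\end{theorem}

\begin{proof}
Suppose that $X\setminus Y\neq\TT$. Then $X\setminus Y$ is a union of charts $U_\tau$ with $\tau\neq0$ (the empty union if $Y=X$). For each of them, Proposition~\ref{chart} provides a monomial $f_\tau$ with $U_\tau=\{f_\tau\neq0\}$ and $f_\tau\VF(X)\subseteq\Lie(X,Y)$. The common zero set of the $f_\tau$ is $Y$. By the Nullstellensatz, the ideal they generate contains $I^\ell$ for some $\ell$. Therefore
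\[
I^\ell\VF(X,Y)\subseteq\sum_\tau f_\tau\VF(X)\subseteq\Lie(X,Y).
\]

Suppose now that $X\setminus Y=\TT$. The flow of a complete field in $\VF(X,Y)$ fixes $Y$ pointwise, so the field restricts to a complete field on $\TT$. Since $\mathfrak g$ is a Lie algebra, Proposition~\ref{torus} yields $\Lie(X,Y)\subseteq\mathfrak g$. Choose a nonzero $a\in M$ in the interior of $\sigma^\vee$, and $p\in N$ with $\langle a,p\rangle\neq0$. Then $\{\chi^a\neq0\}=\TT$, so $\chi^a\in I$. For every $\ell\geq0$, the field $\partial_{(\ell+1)a,p}=\chi^{\ell a}\partial_{a,p}$ lies in $I^\ell\VF(X,Y)$ but not in $\mathfrak g$. Thus the ADP relative to $Y$ fails.
\end{proof}

\begin{remark}
The proof of sufficiency is constructive. With $\ell$ as above, formula \eqref{decomposition} writes any field in $I^\ell\VF(X)$ as a sum of homogeneous complete fields vanishing on $Y$ and of brackets of two such fields.
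\end{remark}

\end{document}
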